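\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Short Proofs of the T8 and Non-T8 Linear Rank Inequalities,\\
with Improved Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the two eight-variable linear rank inequalities of
Dougherty, Freiling, and Zeger, one valid outside characteristic three and the
other valid in characteristic three.
Both proofs recover the missing tip of the T8 spike as an intersection of
subspaces and then count dimensions.
A misprint in the first inequality is corrected.
The linear capacity bounds for the two associated networks are lowered from
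$48/49$ to $16/17$ and from $28/29$ to $10/11$.
\end{abstract}

\section{Introduction}

The dimensions of sums of subspaces obey linear constraints, and some of these
depend on the characteristic of the scalar field.
Dougherty, Freiling, and Zeger~\cite{DFZ} found two such constraints on eight
subspaces: the \textit{T8 inequality}, for characteristic other than three, and
the \textit{non-T8 inequality}, for characteristic three.
Their proofs introduce $33$ and $34$ linear maps, respectively, and track the
subspaces on which compositions of these maps are injective or satisfy given
identities.

This paper derives both inequalities, over arbitrary fields, from one geometric
fact: three pairwise coplanar lines that are not all coplanar have a common
point. Its quantitative form is a single use of submodularity
(Lemma~\ref{lem:legs}).
From it we obtain the inequalities (Theorems~\ref{thm:T8} and~\ref{thm:nonT8})
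and better capacity bounds (Corollaries~\ref{cor:T8} and~\ref{cor:nonT8}).
The examples of~\cite{DFZ} showing that the characteristic matters are included
for completeness (Theorems~\ref{thm:T8fails} and~\ref{thm:nonT8fails}).

The T8 inequality is false as printed in~\cite{DFZ}, because two coefficients
are interchanged in the last step of its proof.
We prove exactly the inequality which that proof derives; see
Remark~\ref{rem:misprint}.
The non-T8 inequality is proved as printed.

\subsection{Background}

Blasiak, Kleinberg, and Lubetzky~\cite{BKL} gave the first
characteristic-dependent inequalities.
We follow their plan of treating subspaces in special position first and then
paying for departures from that position.
The inverse function method used in~\cite{DFZ} comes from~\cite{regions}.
It was developed further by Freiling~\cite{thesis}, by Das and Rai~\cite{DR},
and by Pe\~na-Macias and Saenz Lesmes~\cite{PMS}.
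B\'erczi et al.~\cite{tensor} obtain inequalities that distinguish
characteristic two by means of tensor products.

The closest method to ours is that of Pe\~na and Sarria~\cite{PS}, who project
a subspace onto the coordinate hyperplanes of a direct sum.
The identity \eqref{eq:3t} below is used there as well.
In \cite{PS} and \cite{PMS}, however, the subspace playing the role of the tip
is one of the variables, whereas here it must be constructed.
We construct it with the common information argument by which Hammer,
Romashchenko, Shen, and Vereshchagin~\cite{HRSV} prove Ingleton's inequality.
The identity \eqref{eq:3v} is a condensed form of the calculation leading to
$3t=0$ in~\cite{DFZ}.
We know of no earlier proof of the T8 or non-T8 inequality other than by the
inverse function method.

\subsection{Matroids}\label{sec:matroids}

Let $A,B,C,D$ be the coordinate axes of $\mathbb{F}^4$, and let $W,X,Y,Z$ be
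spanned by
\begin{equation}\label{eq:example}
(0,1,1,1),\qquad (1,0,1,1),\qquad (1,1,0,1),\qquad (1,1,1,0),
\end{equation}
respectively. In characteristic three these eight points represent the T8
matroid~\cite{Oxley}.
The four projective lines $A+W$, $B+X$, $C+Y$, $D+Z$ pass through
$\tau=(1,1,1,1)$. They are the \textit{legs} of a spike whose \textit{tip}
$\tau$ has been deleted.
The characteristic enters because the four vectors \eqref{eq:example} add up to
$3\tau$.

\subsection{Information Theory and Linear Rank Inequalities}

All vector spaces are finite dimensional.
We write $H(S)=\dim S$, and commas denote sums of subspaces.
Thus $I(S;R)=\dim(S\cap R)$, and $H(S|R)=H(S,R)-H(R)=H(S)-I(S;R)$ is the
codimension of $S\cap R$ in $S$.

A \textit{configuration} consists of four \textit{messages} $A,B,C,D$ and four
\textit{edges} $W,X,Y,Z$, all subspaces of one space $V$.
The \textit{partners} of $W,X,Y,Z$ are $A,B,C,D$, in this order.
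We denote the dimensions of the edges by $w,x,y,z$, and put
\begin{gather*}
e_W=H(W|B,C,D),\qquad e_X=H(X|A,C,D),\\
e_Y=H(Y|A,B,D),\qquad e_Z=H(Z|A,B,C),\\
\delta=H(A)+H(B)+H(C)+H(D)-H(A,B,C,D).
\end{gather*}
The following ten numbers are the \textit{decoded ranks} of the messages:
\begin{align*}
a_Y&=I(A;B,D,Y), & a_{WX}&=I(A;B,W,X), & a_*&=I(A;W,X,Y,Z),\\
b_{WX}&=I(B;A,W,X), & b_{XY}&=I(B;C,X,Y), & b_{XZ}&=I(B;D,X,Z),\\
c_{WY}&=I(C;A,W,Y), & c_{XY}&=I(C;B,X,Y), & c_{YZ}&=I(C;D,Y,Z),\\
d_{WZ}&=I(D;A,W,Z).
\end{align*}

\subsection{Network Coding}

The two networks of~\cite{DFZ} have messages $A,B,C,D$ and coded edges
$W,X,Y,Z$.
In the \textit{non-T8 network}, each of these edges is computed from the three
messages other than its partner.
In the \textit{T8 network} the same holds for $W,X,Z$, while $Y$ is computed
from $W,X,Z$.
Each term $H(M|\cdots)$ of the corresponding inequality, with $M$ a message,
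describes a receiver that sees the conditioning variables and demands $M$.

In a $(k,n)$ solution, messages have $k$ symbols and edges carry $n$ symbols.
The (linear) capacity is the supremum of $k/n$ over (linear) solutions.
Given a linear solution, replace each variable by the span of its symbols,
viewed as linear forms in the $4k$ message symbols.
This yields a configuration with independent messages of dimension $k$ and
edges of dimension at most $n$, in which every receiver has decoded rank $k$.

\section{Preliminaries}

Call a configuration \textit{standard} if $V=A\oplus B\oplus C\oplus D$ and
each edge lies in the sum of the three messages other than its partner.
In that case we write $v=v_A+v_B+v_C+v_D$ for $v\in V$.
The \textit{leg} of an edge $E$ with partner $M$ is
\[
L_E=M\oplus E=\{v\in V: v-v_M\in E\}.
\]
The first lemma says that two legs meet, and that their intersection nearly
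lies on any third leg.

\begin{lem}\label{lem:legs}
Let $E,F,G$ be distinct edges of a standard configuration.
\begin{enumerate}
\item[(i)] Let $m$ be a decoded rank of a message $M$, with subscript $EF$.
Then $L_E\cap L_F$ has an $m$-dimensional subspace on which $v\mapsto v_M$ is
injective. In particular, $I(L_E;L_F)\ge m$.
\item[(ii)] Let $m$ be any decoded rank of the message that is not a partner of
$E$, $F$, or $G$. Then every subspace $T\subseteq L_E\cap L_F$ satisfies
\[
H(T|L_G)\le H(E)+H(F)+H(G)-I(L_E;L_G)-I(L_F;L_G)-m .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Say $M$ is the partner of $E$, so that $m=\dim\bigl(M\cap(E+L_F)\bigr)$.
If $u\in M$ equals $e+v$ with $e\in E$ and $v\in L_F$, then
$v=u-e\in L_E\cap L_F$ and $v_M=u$.
Choose such a $v$ for each $u$ in a basis of $M\cap(E+L_F)$.

(ii) Since $T+L_G$ lies in both $L_E+L_G$ and $L_F+L_G$,
\begin{align*}
H(T|L_G)&\le H(L_E,L_G)+H(L_F,L_G)-H(L_E,L_F,L_G)-H(L_G)\\
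&=H(L_E)+H(L_F)+H(L_G)-H(L_E,L_F,L_G)\\
&\qquad-I(L_E;L_G)-I(L_F;L_G).
\end{align*}
The sum of the three legs contains three messages and therefore all four edges.
So it also contains an $m$-dimensional subspace of the fourth message, whence
\[
H(L_E)+H(L_F)+H(L_G)-H(L_E,L_F,L_G)\le H(E)+H(F)+H(G)-m. \qedhere
\]
\end{proof}

The second lemma collects some cut-set bounds.

\begin{lem}\label{lem:cut}
Every standard configuration satisfies
\begin{equation}\label{cut0}
c_{WY}\le w,\qquad d_{WZ}\le w,\qquad b_{XY}\le y,\qquad c_{YZ}\le z,
\end{equation}
and
\begin{align}
a_Y&\le H(Y|B,D)\le y, &&[B,D,A,C]\label{cut1}\\
c_{WY}+d_{WZ}&\le H(W,Y|A,B)\le w+y, &&[A,B,C,D]\label{cut2}\\
c_{YZ}+b_{XZ}&\le H(Y,Z|A,D)\le y+z, &&[A,D,C,B]\label{cut3}\\
b_{XZ}+c_{YZ}&\le H(X,Z|A,D)\le x+z, &&[A,D,B,C]\label{cut4}\\
a_*+c_{WY}+d_{WZ}+b_{XZ}&\le H(W,X,Y,Z). &&[A,C,D,B]\label{cut5}
\end{align}
\end{lem}

\begin{proof}
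For a subspace $S$ and an ordering $M_1,\dots,M_4$ of the messages, the chain
rule and independence give
\[
H(S|M_1,\dots,M_j)=\sum_{i>j}I(M_i;S,M_1,\dots,M_{i-1}).
\]
A decoded rank $I(M_i;R)$ is at most the $i$th summand whenever
$R\subseteq S+M_1+\dots+M_{i-1}$.
Since the edge with partner $M_4$ lies in $M_1+M_2+M_3$, the orderings in
brackets give \eqref{cut1}--\eqref{cut5}.
For \eqref{cut0}, take $j=3$, put the decoded message last, and let $S$ be the
edge on the right side.
\end{proof}

The last lemma moves an arbitrary configuration into the external direct sum
$U=A\oplus B\oplus C\oplus D$, whose summands we denote by $A',B',C',D'$.
The addition map $\sigma:U\to V$ has a kernel of dimension $\delta$.
A \textit{lift} of an edge $E$ into a subspace $R\subseteq U$ is a subspace
$E'\subseteq R$ that $\sigma$ maps bijectively onto $E\cap\sigma R$.
One is obtained by choosing preimages of a basis, and it satisfies
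\begin{equation}\label{eq:lift}
H(E')\le H(E),\qquad H(E|\sigma E')=H(E|\sigma R).
\end{equation}

\begin{lem}\label{lem:lift}
Replace each message $M$ by $M'$ and each edge $E$ by a lift $E'$.
Then each decoded rank decreases by at most $\delta+\sum_E H(E|\sigma E')$,
where the sum is over the edges occurring in that decoded rank.
\end{lem}

\begin{proof}
Let the decoded rank be $I(M;S)$ before the replacement and $I(M';S')$ after it.
We have $I(M;S)\le I(M;\sigma S')+H(S|\sigma S')$ and
$H(S|\sigma S')\le\sum_E H(E|\sigma E')$. Finally,
\begin{align*}
I(M;\sigma S')&=H(M)+H(\sigma S')-H\bigl(\sigma(M'+S')\bigr)\\
&\le H(M')+H(S')-H(M',S')+\delta=I(M';S')+\delta. \qedhere
\end{align*}
\end{proof}

\section{The T8 Inequality for Fields of Characteristic Other Than 3}

Here a subspace of the intersection of two legs serves as the tip.

\begin{thm}\label{thm:T8}
Over a field of characteristic other than $3$, every configuration satisfies
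\begin{align*}
H(A)&\le 8H(Z)+29H(Y)+3H(X)+8H(W)\\
&\quad-6H(D)-17H(C)-8H(B)-17H(A)\\
&\quad+55e_Z+35H(Y|W,X,Z)+46e_X+49e_W+49\delta\\
&\quad+18H(A|B,D,Y)+7H(B|D,X,Z)+H(B|A,W,X)+7H(C|D,Y,Z)\\
&\quad+3H(C|B,X,Y)+7H(C|A,W,Y)+6H(D|A,W,Z).
\end{align*}
\end{thm}

\begin{proof}
Put $\Phi=18a_Y+b_{WX}+7b_{XZ}+7c_{WY}+3c_{XY}+7c_{YZ}+6d_{WZ}$.
Since $H(M|S)=H(M)-I(M;S)$, the assertion is
\begin{equation}\label{eq:T8}
\Phi\le 8w+3x+29y+8z+49e_W+46e_X+55e_Z+35H(Y|W,X,Z)+49\delta .
\end{equation}

\textit{The standard case.}
Suppose that the configuration is standard and $Y\subseteq W+X+Z$.
By Lemma~\ref{lem:legs}, there is a subspace $T\subseteq L_X\cap L_Y$ of
dimension $c_{XY}$ on which $v\mapsto v_C$ is injective, and
\begin{align*}
H(T|L_W)&\le w+x+y-b_{WX}-c_{WY}-d_{WZ},\\
H(T|L_Z)&\le x+y+z-b_{XZ}-c_{YZ}-a_Y.
\end{align*}
Let $W_0=W\cap(A+T)$, $X_0=X\cap(B+T)$, and $Z_0=Z\cap(D+T)$.
As $T\cap A=0$, the codimension of $W_0$ in $W$ is
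$H(A,W,T)-H(A,T)=w-c_{XY}+H(T|L_W)$.
The same computation applies to $X_0$ and $Z_0$, with $H(T|L_X)=0$.
Since $Y\subseteq W+X+Z$, the subspace $Y_0=Y\cap(W_0+X_0+Z_0)$ therefore
satisfies
\begin{align}
y-H(Y_0)&\le w+x+z-3c_{XY}+H(T|L_W)+H(T|L_Z)\nonumber\\
&\le 2w+3x+2y+2z\nonumber\\
&\qquad-a_Y-b_{WX}-b_{XZ}-c_{WY}-3c_{XY}-c_{YZ}-d_{WZ}.\label{eq:Ylarge}
\end{align}

Any $v\in Y_0$ has the form $v=(r-r_A)+(s-s_B)+(t-t_D)$ with $r,s,t\in T$.
Now $(r+s+t)_C=v_C=0$, so $r+s+t=0$ and $v=-r_A-s_B-t_D$. Also,
\begin{equation}\label{eq:3v}
3v=(v+r-r_C)+(v+s-s_C)+(v+t-t_C).
\end{equation}
The three summands lie in $Y$, because $T\subseteq L_Y$.
The first has zero $A$-component, the second zero $B$-component, and the third
zero $D$-component.
As $3$ is invertible, $Y_0$ lies in the sum of $Y\cap(B+D)$, $Y\cap(A+D)$, and
$Y\cap(A+B)$. Hence
\begin{align*}
H(Y_0)&\le 3y-H(Y|B,D)-H(Y|A,D)-H(Y|A,B)\\
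&\le 3y-a_Y-(c_{YZ}+b_{XZ}-z)-(c_{WY}+d_{WZ}-w).
&&\text{[from \eqref{cut1}--\eqref{cut3}]}
\end{align*}
Adding \eqref{eq:Ylarge} gives
\begin{equation}\label{eq:T8core}
2a_Y+b_{WX}+2b_{XZ}+2c_{WY}+3c_{XY}+2c_{YZ}+2d_{WZ}\le 3w+3x+4y+3z .
\end{equation}
To this add $c_{WY}\le w$, together with \eqref{cut1}, \eqref{cut2},
\eqref{cut3} multiplied by $16$, $4$, $5$, respectively. The result is
\begin{equation}\label{eq:T8std}
\Phi\le 8w+3x+29y+8z .
\end{equation}

\textit{The general case.}
Inequality \eqref{eq:T8std} remains true without the assumption
$Y\subseteq A+B+D$.
Indeed, replacing $Y$ by $Y\cap(A+B+D)$ preserves $a_Y$ and lowers each of
$c_{WY},c_{XY},c_{YZ}$ by at most $e_Y$.
So the left side falls by at most $17e_Y$, while the right side falls by
$29e_Y$.

Given any configuration, lift $W,X,Z$ into $B'+C'+D'$, $A'+C'+D'$, $A'+B'+C'$,
respectively, and then lift $Y$ into $W'+X'+Z'$.
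The lifted configuration satisfies \eqref{eq:T8std}.
The coefficients of $\Phi$ total $49$, and those of the terms involving
$W,X,Z,Y$ total $14,11,20,35$, respectively.
By Lemma~\ref{lem:lift} and \eqref{eq:lift}, lifting enlarges no edge and lowers
$\Phi$ by at most
\[
49\delta+14e_W+11e_X+20e_Z+35\bigl(H(Y|W,X,Z)+e_W+e_X+e_Z\bigr).
\]
This proves \eqref{eq:T8}.
\end{proof}

\begin{rem}\label{rem:misprint}
Theorem~3.1 in the arXiv text of~\cite{DFZ} has $7H(C|B,X,Y)+3H(C|A,W,Y)$, and
has $50e_X$ in place of $46e_X$.
The second difference only weakens the inequality, but the first makes it false.
If $C=X$ is one-dimensional and the other six subspaces are zero, the printed
statement reads $0\le 3-17+7+3$.
The next-to-last expression of the proof in~\cite{DFZ} contains
$7\Delta_{\widetilde C}+3\Delta_{\widehat C}$, where $\Delta_{\widetilde C}$
contributes $H(C|A,W,Y)$ and $\Delta_{\widehat C}$ contributes $H(C|B,X,Y)$.
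Expanding that expression gives precisely the inequality of
Theorem~\ref{thm:T8} above.
\end{rem}

\begin{thm}[\cite{DFZ}]\label{thm:T8fails}
The inequality of Theorem~\ref{thm:T8} fails in $\mathbb{F}^4$ whenever
$\mathbb{F}$ has characteristic $3$.
\end{thm}

\begin{proof}
The configuration of Section~\ref{sec:matroids} is standard and has $a_Y=1$.
Subtracting the vectors \eqref{eq:example} in pairs shows that every decoded
rank with two subscripts is $1$, over any field.
If $3\tau=0$, then $Y\subseteq W+X+Z$, and \eqref{eq:T8} reads $49\le48$.
\end{proof}

\begin{cor}\label{cor:T8}
The T8 network has linear capacity at most $16/17$ in every characteristic other
than $3$. Its capacity, and its linear capacity in characteristic $3$, equal $1$.
\end{cor}

\begin{proof}
Given a $(k,n)$ linear solution in characteristic other than $3$, replace $Y$ by
$Y\cap(A+B+D)$, whose dimension $y_1$ is at least $a_Y=k$ by \eqref{cut1}.
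This lowers each of $c_{WY},c_{XY},c_{YZ}$ by at most $n-y_1$, so
\eqref{eq:T8core} gives $14k-7(n-y_1)\le 9n+4y_1$.
Thus $17k\le 14k+3y_1\le16n$.
In characteristic $3$, \eqref{eq:example} is a $(1,1)$ solution.
Every solution has $k\le n$, because $Y$ determines $A$ once $B,C,D$ are fixed.
\end{proof}

\section{The Non-T8 Inequality for Fields of Characteristic 3}

Here the tip is the intersection of all four legs.

\begin{thm}\label{thm:nonT8}
Over a field of characteristic $3$, every configuration satisfies
\begin{align*}
H(A)&\le 9H(Z)+8H(Y)+5H(X)+6H(W)\\
&\quad-4H(D)-12H(C)-11H(B)-H(A)\\
&\quad+19e_Z+17e_Y+13e_X+11e_W+29\delta\\
&\quad+H(A|W,X,Y,Z)+H(A|B,W,X)+7H(B|D,X,Z)+4H(B|C,X,Y)\\
&\quad+7H(C|D,Y,Z)+5H(C|A,W,Y)+4H(D|A,W,Z).
\end{align*}
\end{thm}

\begin{proof}
Put $\Psi=a_*+a_{WX}+4b_{XY}+7b_{XZ}+5c_{WY}+7c_{YZ}+4d_{WZ}$.
The assertion is
\begin{equation}\label{eq:nonT8}
\Psi\le 6w+5x+8y+9z+11e_W+13e_X+17e_Y+19e_Z+29\delta .
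\end{equation}

\textit{The standard case.}
Let $P=L_W\cap L_X$ and $T=P\cap L_Y\cap L_Z$. By Lemma~\ref{lem:legs},
\begin{align*}
H(T)&\ge H(P)-H(P|L_Y)-H(P|L_Z)\\
&\ge a_{WX}-(w+x+y-c_{WY}-b_{XY}-d_{WZ})\\
&\qquad\quad\ -(w+x+z-d_{WZ}-b_{XZ}-c_{WY}).
\end{align*}
The map $t\mapsto(t-t_A,\,t-t_B,\,t-t_C,\,t-t_D)$ from $T$ to
$W\times X\times Y\times Z$ is injective, since $t=t_A=t_B$ forces $t=0$.
Its image lies in the kernel of addition, because
\begin{equation}\label{eq:3t}
(t-t_A)+(t-t_B)+(t-t_C)+(t-t_D)=3t=0 .
\end{equation}
Therefore
\begin{align*}
H(T)&\le w+x+y+z-H(W,X,Y,Z)\\
&\le w+x+y+z-a_*-c_{WY}-d_{WZ}-b_{XZ}. &&\text{[from \eqref{cut5}]}
\end{align*}
Comparing the two bounds on $H(T)$ gives
\begin{equation}\label{eq:nonT8core}
a_*+a_{WX}+b_{XY}+2b_{XZ}+3c_{WY}+3d_{WZ}\le 3w+3x+2y+2z .
\end{equation}
To this add the four bounds \eqref{cut0} multiplied by $2,1,3,2$, and
\eqref{cut3}, \eqref{cut4} multiplied by $3,2$, respectively.
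The result is $\Psi\le 6w+5x+8y+9z$.

\textit{The general case.}
Lift each edge into the sum of the three summands of $U$ other than its partner.
This gives a standard configuration and enlarges no edge.
The coefficients of $\Psi$ total $29$, and those of the terms involving
$W,X,Y,Z$ total $11,13,17,19$, respectively.
By Lemma~\ref{lem:lift} and \eqref{eq:lift}, lifting lowers $\Psi$ by at most
$29\delta+11e_W+13e_X+17e_Y+19e_Z$. This proves \eqref{eq:nonT8}.
\end{proof}

\begin{thm}[\cite{DFZ}]\label{thm:nonT8fails}
The inequality of Theorem~\ref{thm:nonT8} fails in $\mathbb{F}^4$ whenever
$\mathbb{F}$ has characteristic other than $3$.
\end{thm}

\begin{proof}
In the configuration of Section~\ref{sec:matroids}, the space $W+X+Y+Z$ contains
$3\tau$, hence $\tau$, hence $A$.
So $a_*=1$. The other decoded ranks are $1$ as in Theorem~\ref{thm:T8fails}, and
\eqref{eq:nonT8} reads $29\le28$.
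\end{proof}

\begin{cor}\label{cor:nonT8}
The non-T8 network has linear capacity at most $10/11$ in characteristic $3$.
Its capacity, and its linear capacity in every other characteristic, equal $1$.
\end{cor}

\begin{proof}
A $(k,n)$ linear solution gives a standard configuration, so in characteristic
$3$ inequality \eqref{eq:nonT8core} yields $11k\le10n$.
In other characteristics, \eqref{eq:example} is a $(1,1)$ solution.
Every solution has $k\le n$, because $X$ determines $A$ once $B,C,D$ are fixed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{tensor}
K. B\'erczi, B. Geh\'er, A. Imolay, L. Lov\'asz, C. Padr\'o, and T. Schwarcz,
``Interaction between skew-representability, tensor products, extension
properties, and rank inequalities,'' arXiv:2507.10709, 2025.

\bibitem{BKL}
A. Blasiak, R. Kleinberg, and E. Lubetzky,
``Lexicographic products and the power of non-linear network coding,''
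\textit{IEEE Symposium on Foundations of Computer Science}, 2011.

\bibitem{DR}
N. Das and B. K. Rai,
``On the dependence of linear coding rates on the characteristic of the finite
field,'' arXiv:1709.05970, 2017.

\bibitem{regions}
R. Dougherty, C. Freiling, and K. Zeger,
``Achievable rate regions for network coding,'' arXiv:1311.4601, 2013.

\bibitem{DFZ}
R. Dougherty, E. Freiling, and K. Zeger,
``Characteristic-dependent linear rank inequalities with applications to network
coding,'' arXiv:1401.2507, 2014.

\bibitem{thesis}
E. Freiling,
\textit{Characteristic Dependent Linear Rank Inequalities and Applications to
Network Coding}, Ph.D. thesis, University of California, San Diego, 2014.

\bibitem{HRSV}
D. Hammer, A. Romashchenko, A. Shen, and N. Vereshchagin,
``Inequalities for Shannon entropy and Kolmogorov complexity,''
\textit{Journal of Computer and System Sciences}, vol.~60, pp.~442--464, 2000.

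\bibitem{Oxley}
J. G. Oxley, \textit{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PS}
V. Pe\~na and H. Sarria,
``Characteristic-dependent linear rank inequalities via complementary vector
spaces,'' arXiv:1903.11587, 2019.

\bibitem{PMS}
V. Pe\~na-Macias and R. M. Saenz Lesmes,
``Char-$m$ networks and the inverse function method for network coding,''
arXiv:2612.39092, 2026.

\end{thebibliography}

\end{document}
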